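\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{corollary}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sect}{Sect}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Nonsolvability of asymptotic Dirichlet problems: a short proof]
{A short proof of the nonsolvability of quasilinear asymptotic Dirichlet problems on a Hadamard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holopainen and Ripoll that the curvature bound $\sect\le-1$ does not ensure the solvability of the asymptotic Dirichlet problem for a class of equations containing the Laplace, $p$-Laplace, and minimal graph equations. The metric and the barriers are given by explicit formulas in terms of one monotone function of one variable.
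\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper we give a new proof of the main theorem of Holopainen and Ripoll \cite{HR} on the equations
\begin{equation}\label{Qequ}
Q[u]:=\diver\bigl(\cA(\abs{\nabla u}^2)\nabla u\bigr)=0
\end{equation}
on a Cartan-Hadamard manifold $M$, that is, on a complete simply connected Riemannian manifold of non-positive curvature. Let $M(\infty)$ be the sphere at infinity and give $\bar M=M\cup M(\infty)$ the cone topology \cite{EO}, in which it is compact. The \emph{asymptotic Dirichlet problem} asks for a function $u\in C(\bar M)$ that solves \eqref{Qequ} in $M$ and has prescribed values on $M(\infty)$.

Our standing assumptions on $Q$ are those of \cite{HR}. The function $\cA$ is smooth and positive on $(0,\infty)$, $t\cA(t^2)\to0$ as $t\to0+$, and there are constants $A_0>0$, $p\ge1$, and $B_0>-1/2$ such that, with $\cB=\cA'/\cA$,
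\begin{equation}\label{growth}
\cA(t)\le A_0t^{(p-2)/2}\quad\text{and}\quad-\frac1{2t}<\cB(t)\le\frac{B_0}t\qquad(t>0).
\end{equation}
A \emph{$Q$-subsolution} in an open set $\Omega$ is a function $u\in W^{1,p}_{\loc}(\Omega)$ with
\begin{equation}\label{weak}
\int_\Omega\bigl\langle\cA(\abs{\nabla u}^2)\nabla u,\nabla\eta\bigr\rangle\,dm\le0
\quad\text{whenever }0\le\eta\in C_0^\infty(\Omega),
\end{equation}
the integrand being zero where $\nabla u=0$. We call $u$ a \emph{$Q$-supersolution} if $-u$ is a $Q$-subsolution, and a \emph{$Q$-solution} if it is both. Two more hypotheses enter only when solutions have to be produced:
\begin{itemize}
\item[(A)] $M$ is an increasing union of domains $\Omega_k\Subset M$ such that each continuous function on $\partial\Omega_k$ has a unique extension in $C(\bar\Omega_k)$ that is a $Q$-solution in $\Omega_k$;
\item[(B)] a locally uniformly bounded sequence of continuous $Q$-solutions has, on each relatively compact subset, a subsequence converging to a continuous $Q$-solution.
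\end{itemize}

\begin{Thm}[{\cite[Theorem 1.1]{HR}}]\label{thm:main0}
There is a Cartan-Hadamard $3$-manifold $M$ with $\sect\le-1$ on which every operator $Q$ as above has the following properties.
\begin{enumerate}
\item[(a)] No non-constant continuous function on $M(\infty)$ extends to a function in $C(\bar M)$ that is a $Q$-solution in $M$.
\item[(b)] If {\rm(A)} and {\rm(B)} hold, then $M$ carries a non-constant bounded continuous $Q$-solution.
\end{enumerate}
\end{Thm}

The minimal graph equation is the case $\cA(t)=(1+t)^{-1/2}$. As noted in \cite{HR}, it satisfies (A) by \cite[Theorem 2]{DLR} and (B) by \cite[Theorem 1.1]{Spruck}.

\begin{corollary}
On this manifold the minimal graph equation has non-constant bounded entire solutions, and none of them extends continuously to $\bar M$.
\end{corollary}

For the Laplacian and pinched negative curvature, the asymptotic Dirichlet problem is solvable by the work of Choi \cite{Choi}, Anderson \cite{And}, and Sullivan \cite{Sul}. Solvability results for quasilinear equations under weaker curvature bounds can be found in \cite{RT}, \cite{CHR}, and the survey \cite{Hei}. Ancona \cite{Anc} and Borb\'ely \cite{Bor} showed that, for the Laplacian in dimension three, the upper bound $\sect\le-1$ alone is not enough. Arnaudon, Thalmaier, and Ulsamer \cite{ATU} determined the Poisson boundary of Borb\'ely's manifold. Holopainen \cite{Hol} adapted that manifold to the $p$-Laplacian, and Theorem~\ref{thm:main0} was proved in \cite{HR} along the same lines. In that proof the warping function is defined implicitly by a transport equation whose coefficient must satisfy a list of differential inequalities. The curvature estimate is taken from \cite{Hol}, and the subsolutions are assembled from five pieces and then smoothed.

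Several ideas below come from these papers. Like Ancona's example, ours is a warped product of the hyperbolic plane and a line. The two divergent integrals in \eqref{beta} are Borb\'ely's conditions (see \cite[Section 5]{HR}) written in the half-plane. The use of barriers whose level sets follow the gradient lines of the warping function is also his, and it has a probabilistic counterpart in \cite{ATU}. Composition with a rapidly growing function is used in \cite[Section 5]{HR} to strengthen the warping. For part (b) we combine the distance barrier of \cite{Choi} and \cite[Section 7]{HR} with separation by a totally geodesic hypersurface, which Kendall \cite{Ken} used on surfaces.

The simplification has two sources. First, we perturb the hyperbolic metric by a factor whose level curves are horizontal translates of a single curve. The metric is then explicit, and both the curvature bound and the Hessian bound for the barrier follow from the monotonicity of one bounded function. Second, we use a Phragm\'en-Lindel\"of argument, which needs a barrier only in a Euclidean half-ball. There one correction term absorbs all errors. Apart from standard Riemannian geometry, the proof of Theorem~\ref{thm:main0} is self-contained.

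\section{Main results}\label{sec:main}

We prove the following sharper statement, which contains \cite[Theorem 2.1]{HR}.

\begin{Thm}\label{thm:main1}
There are a Cartan-Hadamard $3$-manifold $M$ with $\sect\le-1$ and a point $\xi\in M(\infty)$ such that the following hold for every $Q$.
\begin{enumerate}
\item[(a)] If $u$ is a bounded continuous $Q$-subsolution in $M$ and $U$ is a neighborhood of $\xi$ in $\bar M$, then $\sup_Mu=\sup_{U\cap M}u$.
\item[(b)] Under {\rm(A)} and {\rm(B)}, there is a non-constant bounded continuous $Q$-solution in $M$.
\end{enumerate}
\end{Thm}

If $u\in C(\bar M)$ is a $Q$-solution in $M$, then (a), applied to $\pm u$ and to shrinking neighborhoods, gives $\sup_Mu=u(\xi)=\inf_Mu$. Thus Theorem~\ref{thm:main1} implies Theorem~\ref{thm:main0}.

As a smooth manifold, $M$ will be a half-space. We write
\[
M=\{(x,y,z)\in\R^3\colon y>0\},\qquad D_R=\{(x,y,z)\in M\colon x^2+y^2+z^2<R^2\}.
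\]
We do not need the global families of \cite[Theorems 2.2 and 2.3]{HR}. Their role is taken by the next result, proved in Sections~\ref{sec:M}--\ref{sec:v}.

\begin{Thm}\label{thm:main2}
There are a complete metric on $M$ with $\sect\le-1$ and a point $\xi\in M(\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] Every neighborhood of $\xi$ contains $M\setminus D_R$ for some $R$.
\item[(ii)] For every $Q$ and $R>0$ there is $w\in C^\infty(M)$ such that $w\ge0$ in $D_R$, $w\to\infty$ uniformly in $D_R$ as $y\to0$, and $\varepsilon w$ is a $Q$-supersolution in $D_R$ for all $\varepsilon>0$.
\item[(iii)] For every $Q$ there is a continuous surjection $v\colon M\to(-1,1)$ that is a $Q$-subsolution in $\{v>0\}$ and a $Q$-supersolution in $\{v<0\}$.
\end{enumerate}
\end{Thm}

To pass from Theorem~\ref{thm:main2} to Theorem~\ref{thm:main1} we use the standard comparison principle.

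\begin{Lem}\label{lem:comp}
Let $\Omega\Subset M$ be open and let $u_1,u_2\in C(\bar\Omega)$ be a $Q$-subsolution and a $Q$-supersolution in $\Omega$, respectively. If $u_1\le u_2$ on $\partial\Omega$, then $u_1\le u_2$ in $\Omega$.
\end{Lem}

\begin{proof}
By \eqref{growth}, $t\cA(t^2)$ is strictly increasing. So $F(X)=\cA(\abs X^2)X$ is the gradient of the strictly convex function $X\mapsto\int_0^{\abs X}t\cA(t^2)\,dt$, and $\langle F(X)-F(Y),X-Y\rangle>0$ for $X\ne Y$. For $\varepsilon>0$, the function $\eta=\max(u_1-u_2-\varepsilon,0)$ belongs to $W^{1,p}$ and has compact support in $\Omega$. Since $\abs{F(X)}\le A_0\abs X^{p-1}$, it is admissible in \eqref{weak} by approximation. Hence
\[
\int_{\{\eta>0\}}\langle F(\nabla u_1)-F(\nabla u_2),\nabla u_1-\nabla u_2\rangle\,dm\le0.
\]
It follows that $\nabla\eta=0$ a.e., and so $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1} assuming Theorem~\ref{thm:main2}]
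(a) Put $b=\sup_{U\cap M}u$. Choose $R$ with $M\setminus D_R\subset U$, take $w$ from (ii), and fix $\varepsilon>0$. If $t>0$ is small, then $u\le b+\varepsilon w$ on the boundary of $D_R\cap\{y>t\}\Subset M$. Indeed, the spherical part of the boundary lies in $U$, and on the flat part $b+\varepsilon w\ge\sup_Mu$. By Lemma~\ref{lem:comp} the inequality also holds inside. Letting $t\to0$ and then $\varepsilon\to0$ gives $u\le b$ in $D_R$, and hence in $M$.

(b) Take $v$ from (iii) and let $u_k$ be the $Q$-solution in $\Omega_k$ with boundary values $v/2$. Comparison with constants gives $\abs{u_k}\le1/2$. Thus $v-1/2\le u_k$ holds in $\bar\Omega_k\cap\{v\le0\}$ as well as on $\partial\Omega_k$. By Lemma~\ref{lem:comp} it also holds in $\Omega_k\cap\{v>0\}$. Symmetrically, $u_k\le v+1/2$ in $\Omega_k$. By (B), a diagonal subsequence converges to a continuous $Q$-solution $u$ in $M$ with $\abs u\le1/2$ and $\abs{u-v}\le1/2$. Since $v$ is onto $(-1,1)$, we have $\sup u=1/2$ and $\inf u=-1/2$.
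\end{proof}

\section{Construction of $M$}\label{sec:M}

We start from a smooth non-decreasing function $\beta\colon(0,\infty)\to(0,1]$, equal to $1$ on $[1,\infty)$, such that
\begin{equation}\label{beta}
\int_0^1\frac{t}{\beta(t)}\,dt=\infty\quad\text{and}\quad\int_0^1\frac{\beta(t)}t\,dt=\infty.
\end{equation}
To obtain one, let $y_0=1$ and $y_{k+1}=\frac12y_k\exp(-y_k^{-2})$. Set $\beta=y_k^2$ on $[2y_{k+1},y_k]$ and interpolate smoothly and monotonically in the gaps between these intervals. Each interval contributes at least $(1-e^{-2})/2$ to the first integral and exactly $1$ to the second.

By the first condition in \eqref{beta},
\[
\omega(y)=\int_y^1\frac t{\beta(t)}\,dt
\]
is a decreasing diffeomorphism of $(0,\infty)$ onto $\R$. Its inverse satisfies $\omega^{-1}(t)=\sqrt{1-2t}$ for $t\le0$, so we may define
\[
\phi(\tau)=\int_{-\infty}^\tau\bigl(\omega^{-1}(2t)\bigr)^{-3}\,dt,\qquad\tau\in\R.
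\]
This function is smooth, positive, increasing, and convex, and $\phi'(\omega(y)/2)=y^{-3}$. The metric of $M$ is
\begin{equation}\label{metric}
ds^2=\frac{dx^2+dy^2+e^{2\phi(x+\omega(y))}\,dz^2}{y^2}.
\end{equation}
It does not depend on $Q$. It is complete because it dominates the hyperbolic metric $y^{-2}(dx^2+dy^2+dz^2)$.

The growth of $\phi$ will be used only through the positive function
\[
\kappa=\frac{y^2\phi'(x+\omega(y))}{\beta(y)},
\]
which satisfies
\begin{equation}\label{kappa}
\inf_{D_R}y\kappa>0\quad\text{for every }R>0.
\end{equation}
Indeed, at points of $D_R$ with $\omega(y)\ge2R$ we have $x+\omega(y)\ge\omega(y)/2$, and so $y\kappa\ge1$. At the other points of $D_R$, the pair $(x,y)$ stays in a compact subset of the open half-plane.

The manifold $M$ is the warped product $\hyp^2\times_g\R$, where $\hyp^2$ is the hyperbolic $(x,y)$-half-plane and $g=e^{\phi(x+\omega(y))}/y$. The vectors $\nabla_{\partial_x}\partial_z$ and $\nabla_{\partial_y}\partial_z$ are multiples of $\partial_z$, and
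\[
\nabla_{\partial_x}\partial_x=-\nabla_{\partial_y}\partial_y=y^{-1}\partial_y,\qquad
\nabla_{\partial_x}\partial_y=-y^{-1}\partial_x,\qquad
\nabla_{\partial_z}\partial_z=-g\nabla g.
\]
Hence, in the orthonormal frame $E_1=y\partial_x$, $E_2=y\partial_y$, $E_3=g^{-1}\partial_z$, a smooth function $f=f(x,y)$ has
\begin{equation}\label{hess}
\Hess f=\begin{pmatrix}
y^2f_{xx}-yf_y&y^2f_{xy}+yf_x&0\\
y^2f_{xy}+yf_x&y^2f_{yy}+yf_y&0\\
0&0&\kappa(\beta f_x-yf_y)-yf_y
\end{pmatrix}.
\end{equation}
The last entry is $\langle\nabla\log g,\nabla f\rangle$, computed with $\omega'=-y/\beta$. In particular,
\begin{equation}\label{power}
\Hess y^a=ay^a\diag(-1,\,a,\,-1-\kappa),\qquad a\in\R.
\end{equation}
We call a vector \emph{horizontal} if it is orthogonal to $E_3$.

\begin{Lem}\label{lem:curv}
The metric \eqref{metric} has $\sect\le-1$.
\end{Lem}

\begin{proof}
Write $g=\Phi(x+\omega(y))/y$, where $\Phi=e^\phi$ is increasing and convex. By \eqref{hess}, the horizontal $2\times2$ block of $\Hess g$ is
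\[
gI+y\Phi''\begin{pmatrix}1&\omega'\\\omega'&(\omega')^2\end{pmatrix}
+\Phi'\begin{pmatrix}-\omega'&0\\0&y\omega''-\omega'\end{pmatrix}.
\]
Here $-\omega'=y/\beta>0$ and $y\omega''-\omega'=y^2\beta'/\beta^2\ge0$. Thus $\Hess g(X,X)\ge g$ for all horizontal unit vectors $X$. Every tangent $2$-plane contains such a vector, so it has an orthonormal basis $X$, $aY+bE_3$, with $X,Y$ horizontal and orthonormal and $a^2+b^2=1$. By the curvature formula for warped products \cite[Section 7]{BO}, its sectional curvature is
\[
-a^2-b^2\,\frac{\Hess g(X,X)}g\le-1.\qedhere
\]
\end{proof}

Let $\xi\in M(\infty)$ be the endpoint of the geodesic ray that leaves $o=(0,1,0)$ in the direction $E_2$.

\begin{proof}[Proof of Theorem~\ref{thm:main2}{\rm(i)}]
Let $\gamma$ be a unit speed geodesic ray from $o$ that makes an angle $\alpha\in(0,\pi]$ with $E_2$ at $o$, and put $f(t)=1/y(\gamma(t))$. Then $f(0)=1$ and $f'(0)=-\cos\alpha$, and \eqref{power} with $a=-1$ gives $f''\ge f$. Therefore
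\[
f(t)\ge\cosh t-\cos\alpha\sinh t\ge\tfrac12(1-\cos\alpha)e^t.
\]
By \eqref{metric}, the Euclidean speed of $\gamma$ is at most $y=1/f$. So its Euclidean length is at most $2/(1-\cos\alpha)$. If $U$ is a neighborhood of $\xi$, then by the definition of the cone topology $M\setminus U$ is covered by a compact ball and the rays with $\alpha\ge\alpha_0$, for some $\alpha_0>0$. Hence $M\setminus U$ is bounded in $\R^3$.
\end{proof}

\section{Construction of the $Q$-supersolutions $\varepsilon w$}\label{sec:w}

Fix $Q$ and put $\delta=1/(2+2B_0)\in(0,1)$. If $f$ is smooth, $\nabla f\ne0$, and $\nu=\nabla f/\abs{\nabla f}$, then expanding the divergence gives
\begin{equation}\label{Qhess}
Q[f]=\cA(\abs{\nabla f}^2)\bigl\{\Delta f+(\lambda-1)\Hess f(\nu,\nu)\bigr\},
\end{equation}
where $\lambda=1+2\abs{\nabla f}^2\cB(\abs{\nabla f}^2)$. Whatever the size of $\nabla f$, \eqref{growth} yields
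\begin{equation}\label{lambda}
\lambda>0\quad\text{and}\quad(1+\lambda)\delta\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main2}{\rm(ii)}]
With a constant $C>0$ to be chosen, define
\[
w=V+Cy^\delta,\qquad V=2R-x+\int_y^1\frac{\beta(t)}t\,dt.
\]
Then $w\ge0$ in $D_R$. By the second condition in \eqref{beta}, $w\to\infty$ uniformly in $D_R$ as $y\to0$. Since $V_x=-1$ and $yV_y=-\beta$, the coefficient of $\kappa$ in \eqref{hess} vanishes for $f=V$. As $\beta\le1$ and $\beta'\ge0$, we get
\begin{equation}\label{hessV}
\Hess V=\begin{pmatrix}\beta&-y&0\\-y&-y\beta'&0\\0&0&\beta\end{pmatrix}\le(1+y)I.
\end{equation}

Fix $\varepsilon>0$ and a point of $D_R$. The gradient of $\varepsilon w$ is horizontal, and it is non-zero because $w_x=-1$. Let $\nu$ and $\lambda$ be as in \eqref{Qhess} for $f=\varepsilon w$, and let $X$ be a horizontal unit vector orthogonal to $\nu$. Then $Q[\varepsilon w]$ is a positive multiple of $Lw$, where $L$ is the linear expression
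\[
Lf=\Hess f(X,X)+\lambda\Hess f(\nu,\nu)+\Hess f(E_3,E_3).
\]
From \eqref{hessV}, \eqref{power}, and \eqref{lambda} we obtain
\begin{align*}
LV&\le(2+\lambda)(1+y)\le(1+\delta^{-1})(1+R),\\
Ly^\delta&\le\delta y^\delta\bigl((1+\lambda)\delta-1-\kappa\bigr)
\le-\delta y^\delta\kappa\le-\delta R^{\delta-1}\inf_{D_R}y\kappa.
\end{align*}
Both bounds are independent of the point and of $\varepsilon$, and the second is negative by \eqref{kappa}. Hence, for $C$ large enough, $Q[\varepsilon w]\le0$ in $D_R$ for all $\varepsilon>0$.
\end{proof}

\begin{remark}
The function $V$ is constant along the gradient lines of $x+\omega(y)$. The second condition in \eqref{beta} says that $x\to\infty$ along these lines as $y\to0$, so that they all end at $\xi$. The first condition allows us to choose $\phi$ so that the first order part of $Q$ in their direction dominates near $y=0$.
\end{remark}

\section{Construction of the function $v$}\label{sec:v}

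We use a standard consequence of the Riccati comparison theorem; compare \cite[Theorem 4.3]{Choi}. Let $\Sigma$ be a complete connected totally geodesic hypersurface in a Cartan-Hadamard $n$-manifold with $\sect\le-1$. Then the signed distance $\rho$ from $\Sigma$ is a smooth function onto $\R$, $\abs{\nabla\rho}=1$, and
\begin{equation}\label{laprho}
\Delta\rho\ge(n-1)\tanh\rho\quad\text{in }\{\rho>0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main2}{\rm(iii)}]
The plane $\Sigma=\{z=0\}$ is the fixed point set of the isometry $z\mapsto-z$, so it is complete and totally geodesic. Let $v=\tanh(\delta\rho)$, which maps $M$ onto $(-1,1)$. Since $\Hess\rho(\nabla\rho,\nabla\rho)=0$, formula \eqref{Qhess} gives
\[
Q[v]=\frac{\delta\,\cA(\abs{\nabla v}^2)}{\cosh^2(\delta\rho)}\bigl(\Delta\rho-2\lambda\delta\tanh(\delta\rho)\bigr).
\]
As $\lambda\delta<1$ and $\delta<1$, it follows from \eqref{laprho} that $Q[v]\ge0$ in $\{v>0\}$. Replacing $\rho$ by $-\rho$ gives $Q[v]\le0$ in $\{v<0\}$.
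\end{proof}

This completes the proof of Theorem~\ref{thm:main2}, and with it those of Theorems~\ref{thm:main1} and~\ref{thm:main0}.

\end{document}
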